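\documentclass[a4paper,12pt]{amsart}

\usepackage{amssymb,amsmath,amsfonts,hyperref}
\usepackage{geometry}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\hol}{\mathcal{O}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{remarkk}[theo]{Remark}
\newenvironment{rem}{\begin{remarkk}\rm}{\end{remarkk}}
\newtheorem{defin}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{problem}[theo]{Problem}

\begin{document}

\title[Sum-Quotient Surfaces]{Sum-Quotient Surfaces: new surfaces with $\chi=1$ and $K^2=8$ not covered by the bidisk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study free quotients of the surfaces cut out in a product of three curves by an equation $f_1+f_2+f_3=c$, where the $f_i$ are maps to one elliptic curve. Like the quotients of the bidisk they satisfy $K^2=8\chi$, but they are never aspherical.

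In this way we construct minimal surfaces of general type with $p_g=q=1$ and $K^2=8$ whose universal cover is not the bidisk. Among the surfaces with $\chi=1$ and $K^2=8$, this was the only value of the irregularity for which the uniformization question was open. Our surfaces have Albanese fibres of genus $7$ and form a one-dimensional connected component of the moduli space. Their fundamental group is not of type $FP_3$, and we show that this also happens for certain fake quadrics.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a minimal complex surface of general type with $\chi(\hol_S)=1$ and $K_S^2=8$. Then $S$ has Euler number $4$ and signature zero. The classical source of such surfaces is the bidisk $\HH\times\HH$, all of whose smooth compact quotients satisfy $K^2=8\chi$.

The best understood of these quotients are the surfaces {\em isogenous to a product} (cf. \cite{Ca00}), i.e., the free quotients of a product of two curves. Those with $\chi=1$ have been classified (cf. {\it e.g.} \cite{BCG,CP,Pe}). Since $K^2=9\chi$ characterizes the quotients of the ball, it was asked whether $\chi=1$ and $K^2=8$ force the universal cover to be the bidisk: see \cite[Question 6]{BCP} for $p_g=0$, and the introduction of \cite{PRR} in general. The answer depends on $q=p_g$, and the following is known.

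\begin{theo}[\cite{Be}, \cite{HP}, \cite{Pi}, \cite{PRR}, \cite{Sz}]\label{known}
Consider the minimal surfaces of general type with $\chi=1$ and $K^2=8$.

1) All of them have $q\leq 4$, and those with $q\geq 3$ are isogenous to a product.

2) There are two rigid ones with $q=2$ which are not uniformized by the bidisk.

3) There is one with $q=0$ which is not uniformized by the bidisk.
\end{theo}

Part 2) is due to Polizzi, Rito and Roulleau, and part 3) is a very recent result of Szab\'o. The surfaces with $q=0$ are called {\em fake quadrics}; by now one even knows fake quadrics with finite fundamental group (\cite{BR}, \cite{three}). For $q=1$, as far as we know, every example in the literature is a quotient of the bidisk. So one case is left.

\begin{problem}\label{problem}
Is every minimal surface of general type with $p_g=q=1$ and $K^2=8$ uniformized by the bidisk?
\end{problem}

We shall answer Problem \ref{problem} in the negative, by replacing products of two curves with certain hypersurfaces in products of three curves.

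\begin{defin}\label{sumquot}
Let $E$ be an elliptic curve and let $f_i\colon C_i\to E$, $i=1,2,3$, be nonconstant maps from curves of genus at least two, such that $f_1$ and $f_2$ are surjective on fundamental groups. A {\em sum surface} is a smooth fibre $Y$ of the map
$$
h\colon C_1\times C_2\times C_3\to E,\qquad h(p_1,p_2,p_3)=f_1(p_1)+f_2(p_2)+f_3(p_3).
$$
If a finite group $G$ of automorphisms of $C_1\times C_2\times C_3$ preserves $Y$ and acts freely on it, we call $S=Y/G$ a {\em sum-quotient surface}.
\end{defin}

The surfaces $Y$ are not new. They were introduced, for double covers $f_i$, by Dimca, Papadima and Suciu \cite{DPS}, who showed that their fundamental groups are not of type $FP_3$; arbitrary degrees were considered by Llosa Isenrich \cite{LI}. Taking free quotients of hypersurfaces in products of curves is an idea which goes back to Inoue \cite{In}.

Our point is that the normal bundle of $Y$ is trivial. Consequently $Y$ satisfies $K^2=8\chi$, exactly as a product of two curves does (cf. Proposition \ref{invariants}). It is therefore enough to find a free action of a group of order $\chi(\hol_Y)$. We find one with $G=\ZZ_6$, and obtain our main result.

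\begin{theo}\label{main}
There is a family of smooth projective surfaces $S$ with $K_S$ ample, $p_g=q=1$ and $K_S^2=8$, having the following properties.
\begin{enumerate}
\item The universal cover of $S$ is a Stein manifold with $\pi_2\neq 0$. In particular, it is not the bidisk.
\item The group $\pi_1(S)$ is not of type $FP_3$.
\item The Albanese map of $S$ is a non-isotrivial fibration in stable curves of genus $7$.
\item Every smooth projective surface homotopy equivalent to $S$ belongs to the family. The family is an irreducible connected component, of dimension $1$, of the Gieseker moduli space.
\end{enumerate}
\end{theo}

Together with Theorem \ref{known}, this completes the answer to the uniformization question.

\begin{cor}
A minimal surface of general type with $\chi=1$, $K^2=8$ and irregularity $q$, whose universal cover is not the bidisk, exists if and only if $q\leq 2$.
\end{cor}

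A second action, of a group of order $16$, concerns the question of which groups are fundamental groups of surfaces with $p_g=0$ (\cite[Question 3]{BCP}). Finite groups, cocompact lattices, and the groups coming from quotients of a product of two curves (cf. \cite{BCGP}) are all of type $FP_\infty$. We show that this finiteness property can fail.

\begin{theo}\label{fake}
There are fake quadrics $S$ such that $\pi_1(S)$ is not of type $FP_3$, and the universal cover of $S$ is a Stein manifold with $\pi_2\neq 0$.
\end{theo}

\begin{rem}
The existence of a fake quadric which is not aspherical is Szab\'o's theorem. We have not compared his surface with ours, and we do not exclude that it is one of them. What Theorem \ref{fake} adds is the statement on the fundamental group and on the universal cover.
\end{rem}

Koll\'ar \cite[0.3.1]{Ko} asked whether each projective group is commensurable, up to finite kernels, with a group having a quasi-projective classifying space. The counterexamples of \cite{DPS} are obtained from the failure of the property $FP_\infty$. Our surfaces are the smallest ones for which this failure is possible.

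\begin{cor}\label{minimal}
The minimum of the Euler numbers of the smooth projective surfaces whose fundamental group is not of type $FP_\infty$ equals $4$.
\end{cor}

Sections \ref{topology} and \ref{inv} contain the general properties of sum-quotient surfaces. The two actions are described in Section \ref{constructions}, and Section \ref{moduli} is devoted to part (4) of Theorem \ref{main}. No computer calculation is used.

\section{Notation}

We work over $\CC$. Unless otherwise stated, curves are smooth, projective and connected. For a smooth projective surface $S$ we write $p_g(S)$ for the geometric genus, $q(S)$ for the irregularity, $\chi(S)=1-q(S)+p_g(S)$, and $e(S)$ for the topological Euler number.

In the situation of Definition \ref{sumquot} we denote by
\begin{itemize}
\item $P$ the threefold $C_1\times C_2\times C_3$;
\item $g_i$ the genus of $C_i$, $d_i$ the degree of $f_i$, and $R_i\subset C_i$ the set of ramification points of $f_i$;
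\item $\Pi_i$ the group $\pi_1(C_i)$, and $\Pi=\Pi_1\times\Pi_2\times\Pi_3$ the group $\pi_1(P)$;
\item $\nu_i\colon\Pi_i\to\Lambda:=H_1(E,\ZZ)$ the homomorphism induced by $f_i$;
\item $N$ the kernel of $\nu_1+\nu_2+\nu_3\colon\Pi\to\Lambda$.
\end{itemize}
Thus $\nu_1$ and $\nu_2$ are surjective, and the image of $\nu_3$ has finite index.

\begin{rem}\label{double}
If $f_i$ has degree $2$, then $\nu_i$ is surjective. Otherwise $f_i$ would factor through an \'etale cover of $E$ of degree at least $2$, and so it would be \'etale itself, contradicting $g_i\geq 2$.
\end{rem}

A group $\Gamma$ is {\em of type $FP_n$}, $n\leq\infty$, if the trivial $\ZZ\Gamma$-module $\ZZ$ has a projective resolution which is finitely generated in each degree $\leq n$. A group is of type $FP_n$ if and only if a given subgroup of finite index is. The property $FP_\infty$ holds for finite groups and for fundamental groups of closed aspherical manifolds, and it is preserved by extensions (cf. \cite{Bi}).

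\section{Topology of Sum Surfaces}\label{topology}

We first look at the fibres of $h$.

\begin{lemma}\label{fibres}\
\begin{enumerate}
\item The critical set of $h$ is the finite set $R_1\times R_2\times R_3$.
\item All fibres of $h$ are connected and normal, hence irreducible.
\item If all $f_i$ have degree $2$, the fibres of $h$ have at most nodes.
\end{enumerate}
\end{lemma}

\begin{proof}
1) Let $dx$ be a nonzero holomorphic form on $E$. Then $h^*dx$ is the sum of the three forms $f_i^*dx$, which live on different factors. So it vanishes exactly where all of them do.

2) Let $P\to B\to E$ be the Stein factorization of $h$. If $B\to E$ were ramified at a point, the whole fibre of $P\to B$ over that point would be critical for $h$, contradicting 1). Hence $B\to E$ is \'etale, and it is an isomorphism because $\nu_1$ is surjective. The fibres of $h$ are normal, being hypersurfaces with isolated singularities in a smooth threefold.

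3) At a critical point, $h=t_1^2+t_2^2+t_3^2$ in suitable local coordinates.
\end{proof}

By Lemma \ref{fibres} we can apply the results of Dimca, Papadima and Suciu, which we state in the case we need.

\begin{theo}[\cite{DPS}, Theorem C, Corollary 2.14 and Theorem 5.2]\label{dps}
Let $P$ be a product of three curves of genus at least two. Let $h\colon P\to E$ be a holomorphic map to an elliptic curve, with isolated critical points and connected smooth fibre $Y$. Then
\begin{enumerate}
\item the inclusion $Y\subset P$ identifies $\pi_1(Y)$ with the kernel of $h_*\colon\pi_1(P)\to\pi_1(E)$;
\item $\pi_1(Y)$ is not of type $FP_3$;
\item the universal cover of $Y$ is a Stein manifold, and $\pi_2(Y)\neq 0$.
\end{enumerate}
\end{theo}

A sum-quotient surface $S=Y/G$ has the same universal cover as $Y$, and $\pi_1(Y)=N$ has finite index in $\pi_1(S)$. This gives:

\begin{cor}\label{cover}
Let $S$ be a sum-quotient surface. Then $\pi_1(S)$ is not of type $FP_3$, and the universal cover of $S$ is a Stein manifold with $\pi_2\neq0$.
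\end{cor}

The divisor $Y$ is not ample, so the Lefschetz theorem does not compute $H^1(Y)$. We use the following instead.

\begin{prop}\label{h1}
For a sum surface $Y$ the sequence of Hodge structures
$$
0\to H^1(E,\QQ)\stackrel{h^*}{\longrightarrow}H^1(P,\QQ)\to H^1(Y,\QQ)\to 0
$$
is exact.
\end{prop}

\begin{proof}
We have $[N,N]\subset[\Pi,\Pi]\subset N$, and $N/[\Pi,\Pi]$ is the kernel of the surjection $h_*\colon H_1(P,\ZZ)\to\Lambda$. Since $\pi_1(Y)=N$, it suffices to show that $[N,N]$ has finite index in $[\Pi,\Pi]$.

Let $x,x'\in\Pi_3$. As $\nu_1$ and $\nu_2$ are surjective, $N$ contains elements of the form $(y,1,x)$ and $(1,y',x')$. Their commutator is $(1,1,[x,x'])$. Therefore $[\Pi_3,\Pi_3]\subset[N,N]$.

Set $\Pi_1':=\nu_1^{-1}(\nu_3(\Pi_3))$, a normal subgroup of finite index of $\Pi_1$. For $x\in\Pi_1$ and $x'\in\Pi_1'$ there are elements $(x,y,1)$ and $(x',1,y')$ in $N$, with commutator $([x,x'],1,1)$. Therefore $[\Pi_1,\Pi_1']\subset[N,N]$. The centre of $\Pi_1/[\Pi_1,\Pi_1']$ has finite index, so by Schur's theorem this group has finite commutator subgroup. In other words, $[\Pi_1,\Pi_1']$ has finite index in $[\Pi_1,\Pi_1]$. The same argument applies to $\Pi_2$.
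\end{proof}

\section{The invariants of a Sum-Quotient Surface}\label{inv}

\begin{prop}\label{invariants}
Let $S=Y/G$ be a sum-quotient surface. Then $K_S$ is ample, and
$$
K_S^2=2e(S)=8\chi(S),
$$
$$
\chi(S)=\frac{(g_1-1)(g_2-1)d_3+(g_1-1)(g_3-1)d_2+(g_2-1)(g_3-1)d_1}{|G|},
$$
$$
q(S)=\dim\left(H^0(\Omega^1_P)/h^*H^0(\Omega^1_E)\right)^G.
$$
\end{prop}

\begin{proof}
Let $k_i\in H^2(Y,\ZZ)$ be the pull-back of the canonical class of $C_i$; note that $k_i^2=0$. The normal bundle of the fibre $Y$ is trivial. Hence $K_Y$ is the restriction of the ample divisor $K_P$, and the total Chern class of $Y$ is
$$
c(Y)=c(P)_{|Y}=(1-k_1)(1-k_2)(1-k_3).
$$
Therefore
$$
e(Y)=k_1k_2+k_1k_3+k_2k_3,\qquad K_Y^2=(k_1+k_2+k_3)^2=2e(Y),
$$
and Noether's formula gives $\chi(Y)=e(Y)/4$. For $\{i,j,l\}=\{1,2,3\}$ the projection $Y\to C_i\times C_j$ has degree $d_l$, whence $k_ik_j=4(g_i-1)(g_j-1)d_l$.

Since $Y\to S$ is \'etale, $K_S$ is ample, and $K^2$, $e$, $\chi$ get divided by $|G|$. Finally $H^0(\Omega^1_S)=H^0(\Omega^1_Y)^G$, so the last formula follows from Proposition \ref{h1}.
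\end{proof}

In particular, a sum-quotient surface is minimal and of general type, and $e(S)\geq 4$ with equality exactly when $\chi(S)=1$. The same lower bound holds for every surface with a similar fundamental group.

\begin{prop}\label{lower}
Let $S$ be a smooth projective surface such that $\pi_1(S)$ is not of type $FP_\infty$. Then $S$ is of general type and $e(S)\geq4$.
\end{prop}

\begin{proof}
Contracting a $(-1)$-curve lowers $e$ and does not change $\pi_1$, so we may assume that $S$ is minimal. We use the Enriques--Kodaira classification (cf. \cite{BHPV}).

If $\kappa(S)=-\infty$, then $\pi_1(S)$ is the fundamental group of a curve. If $\kappa(S)=0$, it has a finitely generated abelian subgroup of finite index. If $\kappa(S)=1$, it is an extension of the orbifold fundamental group of the base of the elliptic fibration by a quotient of $\ZZ^2$. All these groups are of type $FP_\infty$. Hence $S$ is of general type.

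Now $K_S^2+e(S)=12\chi(S)\geq12$, and $K_S^2\leq3e(S)$ by the Bogomolov--Miyaoka--Yau inequality. So $e(S)\leq3$ would imply $K_S^2=3e(S)=9$. By the theorem of Yau and Miyaoka (\cite{Yau}, \cite{Mi}), $S$ would then be a ball quotient, hence aspherical, a contradiction.
\end{proof}

\section{Sum-Quotient Surfaces with $\chi=1$}\label{constructions}

\subsection{Surfaces with $p_g=q=1$ and group $\ZZ_6$}\label{q1}

Let $\omega=e^{2\pi i/3}$ and $E=\CC/\ZZ[\omega]$. Multiplication by $\omega$ has three fixed points on $E$, which we denote by $0,c,-c$.

Choose a point $b\in E\setminus\{0,c,-c\}$ and a double cover $f\colon C\to E$ branched at $0$ and $b$. The curve $C$ has genus $2$; let $\iota$ be the covering involution. We take $P=C^3$ and
\begin{equation}\label{hq1}
h(p_1,p_2,p_3):=f(p_1)+\omega f(p_2)+\omega^2f(p_3),\qquad Y:=h^{-1}(c).
\end{equation}
The group $G\cong\ZZ_6$ is generated by the two commuting automorphisms
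\begin{itemize}
\item $\rho(p_1,p_2,p_3):=(p_3,p_1,p_2)$;
\item $\tau(p_1,p_2,p_3):=(\iota p_1,\iota p_2,\iota p_3)$.
\end{itemize}

\begin{prop}\label{freeq1}
$Y$ is a sum surface, and $G$ acts freely on it. The surface $S=Y/G$ has $p_g=q=1$ and $K_S^2=8$.
\end{prop}

\begin{proof}
By Lemma \ref{fibres} the critical values of $h$ are the points $(\epsilon_1+\epsilon_2\omega+\epsilon_3\omega^2)b$ with $\epsilon_i\in\{0,1\}$, that is
\begin{equation}\label{critical}
0,\quad \pm b,\quad \pm\omega b,\quad \pm\omega^2b.
\end{equation}
Since $\omega c=c\neq0$, the point $c$ is in this list if and only if $b=\pm c$, which we excluded. So $Y$ is smooth, and it is a sum surface by Remark \ref{double}.

We have $h\circ\rho=\omega h$ and $h\circ\tau=h$, so $G$ preserves $Y$. Every nontrivial subgroup of $G$ contains $\rho$ or $\tau$. The fixed points of $\rho$ on $P$ are the points $(p,p,p)$, and there $h$ takes the value $(1+\omega+\omega^2)f(p)=0\neq c$. The fixed points of $\tau$ are the critical points of $h$, and they do not lie on $Y$. Hence the action is free.

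We apply Proposition \ref{invariants} with $g_i=d_i=2$, and find $\chi(S)=6/6=1$ and $K_S^2=8$. The $\tau$-invariant part of $H^0(\Omega^1_P)$ is spanned by the three pull-backs of a holomorphic form on $E$, and $\rho$ permutes them cyclically. So $H^0(\Omega^1_P)^G$ has dimension $1$. On the line $h^*H^0(\Omega^1_E)$ the automorphism $\rho$ acts by $\omega$. Therefore $q(S)=1$, and $p_g(S)=1$.
\end{proof}

\begin{prop}\label{albanese}
The fibres of the Albanese map of $S$ are stable curves of genus $7$, with four nodes in all. In particular, the Albanese fibration is not isotrivial.
\end{prop}

\begin{proof}
Consider the translate of an abelian surface
$$
A:=\{(x_1,x_2,x_3)\in E^3\ |\ x_1+\omega x_2+\omega^2x_3=c\}.
$$
The map $\psi:=(f,f,f)\colon Y\to A$ is the fibre product of three double covers, branched along the divisors $D_i:=\{x_i\in\{0,b\}\}$. Define
$$
a\colon A\to E,\qquad a(x_1,x_2,x_3):=x_2-\omega x_1.
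$$
The fibres of $a$ are translates of the elliptic curve $\{(t,\omega t,\omega^2t)\}$. Any two of the four functions $x_1,x_2,x_3,a$ give local coordinates at every point of $A$. Moreover $D_1\cap D_2\cap D_3=\emptyset$, because $Y$ is smooth.

A general fibre of $a$ meets $D_1,D_2,D_3$ transversally in three disjoint pairs of points. Its preimage in $Y$ is thus a connected $\ZZ_2^3$-cover of an elliptic curve with six branch points of order $2$. By Hurwitz' formula it has genus $13$.

On $A$ we have $\omega x_3=c-\omega^2x_1-x_2$, so that
$$
a(x_3,x_1,x_2)=x_1-\omega x_3=a(x_1,x_2,x_3)-c.
$$
Hence $a\circ\psi$ descends to a map $\alpha\colon S\to E/\langle c\rangle$, whose fibres are the quotients of the fibres of $a\circ\psi$ by the free involution $\tau$. So the general fibre of $\alpha$ is connected of genus $7$. Since $q(S)=1$, $\alpha$ is the Albanese map.

Over a point of $A$ lying on at most one $D_i$, the map $a\circ\psi$ is a submersion. Over a point of $D_i\cap D_j$ there are local coordinates $t_i,t_j$ on $Y$ with $x_i=t_i^2$ and $x_j=t_j^2$, up to additive constants. Then $a\circ\psi=\lambda t_i^2+\mu t_j^2$ up to a constant, with $\lambda\mu\neq0$. So all fibres of $\alpha$ are nodal, and they are stable since $K_S$ is ample. The base is elliptic, so the total number of nodes is $e(S)=4$. The induced map to $\overline{\mathcal M}_7$ meets both $\mathcal M_7$ and the boundary, hence it is not constant.
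\end{proof}

Propositions \ref{invariants}, \ref{freeq1} and \ref{albanese}, together with Corollary \ref{cover}, prove Theorem \ref{main} except for part (4).

\subsection{Fake quadrics with group $D_4\times\ZZ_2$}\label{q0}

Let $E'$ be any elliptic curve, let $\delta\in E'$ be a point of order $4$, and set $k:=2\delta$. Let $\varphi\colon E'\to E:=E'/\langle k\rangle$ be the quotient map; then $\varphi(\delta)$ has order $2$. Choose $b\in E$ such that
$$
2b\notin\{0,\varphi(\delta)\}.
$$
We write $w$ for points of $E$ and $z$ for points of $E'$. With the Weierstrass functions of the two curves we form the even functions
$$
r(w):=\wp_E(w)-\wp_E(b),\qquad s(z):=\wp_{E'}(z)-\wp_{E'}(\delta).
$$
The divisors of $r(w)$, $s(z)$ and $s(k-z)$ are respectively
$$
(b)+(-b)-2(0),\qquad(\delta)+(-\delta)-2(0),\qquad(\delta)+(-\delta)-2(k).
$$
Let $C\to E$ and $D\to E'$ be the covers defined by
\begin{itemize}
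\item $C\colon\ u^2=r(w)$;
\item $D\colon\ v_1^2=s(z),\ \ v_2^2=s(k-z)$.
\end{itemize}
The curve $C$ has genus $2$. None of $s(z)$, $s(k-z)$, $s(z)/s(k-z)$ is a square, the last one because $(k)-(0)$ is not principal. So $D\to E'$ is a connected $\ZZ_2^2$-cover. It is branched only at $\pm\delta$, and both inertia groups are generated by $(v_1,v_2)\mapsto(-v_1,-v_2)$. Hence $D$ has genus $3$, and the involutions changing the sign of only one $v_i$ act freely on $D$.

We take $P=C\times C\times D$, with coordinates $(w_1,u_1)$, $(w_2,u_2)$, $(z,v_1,v_2)$, and
$$
h:=w_1-w_2+\varphi(z),\qquad Y:=h^{-1}(0).
$$
Let $G$ be the group generated by the following involutions of $P$, where the coordinates which are not mentioned are unchanged:
\begin{itemize}
\item $\alpha_i$, for $i=1,2$, changes the signs of $u_i$ and $v_i$;
\item $\beta$ changes the signs of $w_1$, $w_2$, $z$, $v_1$ and $v_2$;
\item $\sigma$ exchanges $(w_1,u_1,v_1)$ with $(w_2,u_2,v_2)$, and maps $z$ to $k-z$.
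\end{itemize}
They are well defined because $r$ and $s$ are even and $2k=0$. The element $\beta$ is central, $\alpha_1$ commutes with $\alpha_2$, and $\sigma\alpha_1\sigma=\alpha_2$. Thus $G\cong D_4\times\ZZ_2$, where $D_4$ is the dihedral group of order $8$. The $\alpha_i$ preserve $h$, while $\beta$ and $\sigma$ change its sign. So $G$ preserves $Y$.

We need to locate the fixed points of the lifts of $-1$ to $C$ and $D$.

\begin{lemma}\label{signs}
Let $\epsilon,\epsilon_1,\epsilon_2\in\{\pm1\}$.
\begin{enumerate}
\item Assume that $(w,u)\mapsto(-w,\epsilon u)$ fixes a point of $C$ lying over $w$. Then $\epsilon=-1$ if and only if $w=0$.
\item Assume that $(z,v_1,v_2)\mapsto(-z,\epsilon_1v_1,\epsilon_2v_2)$ fixes a point of $D$ lying over $z$. Then $\epsilon_1=-1$ if and only if $z=0$, and $\epsilon_2=-1$ if and only if $z=k$.
\end{enumerate}
\end{lemma}

\begin{proof}
An automorphism fixing a point cannot change the sign of a function which is regular and nonzero at that point.

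In 1) we have $2w=0$, so $w\neq\pm b$. If $w\neq0$, then $u$ is regular and nonzero over $w$, whence $\epsilon=1$. If $w=0$, let $t$ be an odd local coordinate of $E$ at $0$. Then $tu$ is regular and nonzero over $0$, and it gets multiplied by $-\epsilon$, whence $\epsilon=-1$.

In 2) we have $2z=0$, so $z\neq\pm\delta$. We argue in the same way with $v_1$, which has simple poles over $0$ only, and with $v_2$, which has simple poles over $k$ only.
\end{proof}

\begin{prop}\label{freeq0}
$Y$ is a sum surface, and $G$ acts freely on it. The surface $S=Y/G$ has $p_g=q=0$ and $K_S^2=8$.
\end{prop}

\begin{proof}
The critical points of $h$ are those with $w_1,w_2\in\{\pm b\}$ and $z=\pm\delta$. So the critical values are $\varphi(\delta)$ and $\varphi(\delta)\pm2b$, and none of them is $0$. By Remark \ref{double}, $Y$ is a sum surface.

Suppose that an element $g\neq1$ of $G$ fixes a point of $Y$. At this point
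\begin{equation}\label{onY}
w_2=w_1+\varphi(z).
\end{equation}
We go through the four cosets of $H:=\langle\alpha_1,\alpha_2\rangle$, the subgroup acting trivially on $(w_1,w_2,z)$.

a) Let $g\in H$. The involutions $\alpha_1$ and $\alpha_2$ act freely on the factor $D$. The fixed points of $\alpha_1\alpha_2$ are the critical points of $h$, which are not on $Y$.

b) Let $g\in\sigma\beta H$. Then $g$ maps $z$ to $z+k$, so it has no fixed points.

c) Let $g\in\sigma H$. Then $w_1=w_2$ and $2z=k$. By (\ref{onY}) we get $\varphi(z)=0$, so $z\in\{0,k\}$ and $2z=0$, a contradiction.

d) Let $g\in\beta H$. Then $g$ changes the signs of $w_1,w_2,z$, and there are $\epsilon_1,\epsilon_2\in\{\pm1\}$ such that $g$ multiplies $u_i$ by $\epsilon_i$ and $v_i$ by $-\epsilon_i$. Lemma \ref{signs} yields
$$
w_1\neq0\iff z=0,\qquad\qquad w_2\neq0\iff z=k.
$$
If $z\in\{0,k\}$, exactly one of $w_1,w_2$ vanishes, whereas (\ref{onY}) gives $w_1=w_2$. If $z\notin\{0,k\}$, then $w_1=w_2=0$ and $\varphi(z)\neq0$, again contradicting (\ref{onY}).

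Hence the action is free. Here $(g_1,g_2,g_3)=(2,2,3)$ and $(d_1,d_2,d_3)=(2,2,8)$, so Proposition \ref{invariants} gives
$$
\chi(S)=\frac{8+4+4}{16}=1,\qquad K_S^2=8.
$$
The group $H$ preserves each factor of $P$, and acts on it as the full Galois group of $C\to E$, respectively $D\to E'$. So the $H$-invariant holomorphic $1$-forms on $P$ come from $E\times E\times E'$, and $\beta$ acts on them by $-1$. Therefore $q(S)=0$, and $p_g(S)=0$.
\end{proof}

Theorem \ref{fake} now follows from Corollary \ref{cover}. Either of the two constructions, combined with Proposition \ref{lower}, proves Corollary \ref{minimal}.

\section{The moduli of the surfaces with $p_g=q=1$}\label{moduli}

In this section $E$, $C$, $Y$, $G$ and $S$ are as in Subsection \ref{q1}. We shall recover the whole construction from the homotopy type of $S$. This is the strategy used by Catanese for surfaces isogenous to a product \cite{Ca00}, and by Bauer and Catanese for Keum--Naie surfaces \cite{BC}.

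We will need the following form of the theorem of Siu and Beauville.

\begin{theo}[\cite{Ca03}]\label{fibration}
Let $X$ be a compact K\"ahler manifold. Assume that $\pi_1(X)$ surjects onto the fundamental group of a curve of genus $g\geq2$, with finitely generated kernel. Then, up to an isomorphism of the target, this surjection is induced by a holomorphic map with connected fibres from $X$ onto a curve of genus $g$.
\end{theo}

\begin{prop}\label{rigidity}
Every smooth projective surface $S'$ homotopy equivalent to $S$ is one of the surfaces of Subsection \ref{q1}.
\end{prop}

\begin{proof}
Let $Y'\to S'$ be the \'etale $G$-cover corresponding to $Y\to S$. The given homotopy equivalence lifts to a $G$-equivariant one between $Y'$ and $Y$. We use it to identify their fundamental groups and their cohomology rings.

1) {\em The map to a product of three curves.} The projection $N\to\Pi_1$ is surjective. Its kernel is the fibre product of the finitely generated groups $\Pi_2$ and $\Pi_3$ over their common finitely presented quotient $\Lambda$, so it is finitely generated. By Theorem \ref{fibration} this projection is induced by a fibration $\phi_1\colon Y'\to C'$ onto a curve of genus $2$. Accordingly, we identify $\pi_1(C')$ with $\pi_1(C)$, and the ring $H^*(C',\ZZ)$ with $H^*(C,\ZZ)$. Set
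$$
\phi_2:=\phi_1\circ\rho^{-1},\qquad\phi_3:=\phi_1\circ\rho^{-2},\qquad\phi:=(\phi_1,\phi_2,\phi_3)\colon Y'\to(C')^3.
$$
Then $\phi$ is equivariant for $\rho$, acting on $(C')^3$ by the cyclic permutation. The three projections of $Y$ satisfy the same relations as the $\phi_i$. So $\phi^*$ is identified with the restriction map $H^*(C^3,\ZZ)\to H^*(Y,\ZZ)$.

2) {\em The involution.} The subspace $\phi_1^*H^1(C',\CC)$ is $\tau$-invariant, since this is true on $Y$. Hence $\tau$ preserves $\phi_1^*H^0(\Omega^1_{C'})$, and so it permutes the fibres of $\phi_1$. It therefore induces an involution $\iota'$ of $C'$, which acts on cohomology as $\iota$ does. Since $\tau$ commutes with $\rho$, we have $\phi\circ\tau=(\iota',\iota',\iota')\circ\phi$.

The invariant part of $H^1(C',\ZZ)$ has rank $2$. So $f'\colon C'\to B:=C'/\iota'$ is a double cover of a curve of genus $1$, branched at two points. We take one of them as the origin of $B$. By Remark \ref{double} the lattice $f'^*H^1(B,\ZZ)$ is primitive, so it is the whole invariant lattice. The same holds for $f^*H^1(E,\ZZ)$. This identifies $H^1(B,\ZZ)$ with $H^1(E,\ZZ)$. Let $T$ be the automorphism of $H^1(B,\ZZ)$ corresponding to $\omega^*$.

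3) {\em The equation.} By Proposition \ref{h1} and (\ref{hq1}), the kernel of $\phi^*$ on $H^1((C')^3,\QQ)$ is
$$
\{(f'^*\xi,\ f'^*T\xi,\ f'^*T^2\xi)\ |\ \xi\in H^1(B,\QQ)\}.
$$
This kernel is a Hodge substructure, so $T$ is a morphism of Hodge structures. Thus $T$ is induced by an automorphism of order $3$ of the elliptic curve $B$. It follows that $B\cong E$, and that this automorphism is $\omega$ or $\omega^2$. Exchanging if necessary $\phi_2$ with $\phi_3$ and $\rho$ with $\rho^{-1}$, we may assume that it is $\omega$. Define
$$
h'\colon(C')^3\to E,\qquad h'(p_1,p_2,p_3):=f'(p_1)+\omega f'(p_2)+\omega^2f'(p_3).
$$
Then $h'\circ\phi$ induces the zero map on $H^1$, so it is a constant $c'$. From $h'\circ\rho=\omega h'$ we get $\omega c'=c'$.

4) {\em The map $\phi$ is an embedding.} Let $Y_0:=h'^{-1}(c')$. By Lemma \ref{fibres} it is an irreducible surface with at most nodes, and $K_{Y_0}^2=48$, as for every fibre of $h'$.

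The degree of $(\phi_1,\phi_2)\colon Y'\to C'\times C'$ is determined by the cohomology rings, so it equals the degree of $Y\to C\times C$, which is $2$. The projection $Y_0\to C'\times C'$ has degree $2$ too. Hence $\phi\colon Y'\to Y_0$ is birational. Like $Y$, the surface $Y'$ has Euler number $24$ and signature $0$, so $K_{Y'}^2=48=K_{Y_0}^2$. Therefore $\phi$ is the minimal resolution of $Y_0$.

A node of $Y_0$ would be a critical point of $h'$, hence a fixed point of $(\iota',\iota',\iota')$. Then $\tau$ would preserve the smooth rational curve lying over it, and would have a fixed point there. But $G$ acts freely on $Y'$. So $Y_0$ is smooth, and $\phi\colon Y'\to Y_0$ is a $G$-equivariant isomorphism.

Finally, $c'$ is a regular value of $h'$, so $c'\neq0$ by (\ref{critical}). Replacing if necessary $f'$ with $-f'$, we get $c'=c$. Again by (\ref{critical}), the second branch point of $f'$ is different from $\pm c$. Thus $S'=Y_0/G$ is as in Subsection \ref{q1}.
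\end{proof}

\begin{cor}
The surfaces of Subsection \ref{q1} form an irreducible connected component, of dimension $1$, of the Gieseker moduli space.
\end{cor}

\begin{proof}
A double cover of $E$ branched at $0$ and $b$ is given by a square root of $\hol_E((0)+(b))$, that is, by a line bundle $\hol_E((x))$ with $2x=b$. So our surfaces are parametrized by the connected smooth curve
$$
U:=\{x\in E\ |\ 2x\notin\{0,c,-c\}\}.
$$
Locally on $U$ the construction can be carried out in families, which gives a holomorphic map $m$ from $U$ to the moduli space. Minimal surfaces in the same connected component of the moduli space are diffeomorphic. Hence, by Proposition \ref{rigidity}, $m(U)$ is a whole connected component. It is irreducible and of dimension at most $1$, being the image of $U$.

It remains to see that $m$ has finite fibres. A given surface has finitely many \'etale $\ZZ_6$-covers. By the theorem of Severi and de Franchis, each of them has finitely many fibrations onto curves of genus $2$. Each of these curves has finitely many involutions, and $E$ has finitely many automorphisms fixing $0$. So $S$ determines $b$, and hence $x$, up to finitely many choices.
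\end{proof}

This completes the proof of Theorem \ref{main}.

By Theorem \ref{known}, 1), the fundamental group of a minimal surface with $\chi=1$, $K^2=8$ and $q\geq3$ is of type $FP_\infty$, and we have seen that this can fail for $q=0$ and $q=1$. We do not know what happens in the remaining case.

\begin{problem}
Is there a minimal surface of general type with $p_g=q=2$ and $K^2=8$ whose fundamental group is not of type $FP_\infty$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{BHPV} W. Barth, K. Hulek, C. Peters, A. Van de Ven, {\it Compact complex surfaces}, second edition, Springer, Berlin, 2004.

\bibitem{BC} I. Bauer, F. Catanese, {\it The moduli space of Keum--Naie surfaces}, Groups Geom. Dyn. 5 (2011), 231--250.

\bibitem{BCG} I. Bauer, F. Catanese, F. Grunewald, {\it The classification of surfaces with $p_g=q=0$ isogenous to a product of curves}, Pure Appl. Math. Q. 4 (2008), 547--586.

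\bibitem{BCGP} I. Bauer, F. Catanese, F. Grunewald, R. Pignatelli, {\it Quotients of products of curves, new surfaces with $p_g=0$ and their fundamental groups}, Amer. J. Math. 134 (2012), 993--1049.

\bibitem{BCP} I. Bauer, F. Catanese, R. Pignatelli, {\it Surfaces of general type with geometric genus zero: a survey}, in: Complex and differential geometry, Springer Proc. Math. 8, 2011, 1--48; arXiv:1004.2583.

\bibitem{Be} A. Beauville, {\it L'in\'egalit\'e $p_g\geq 2q-4$ pour les surfaces de type g\'en\'eral}, appendix to O. Debarre, {\it In\'egalit\'es num\'eriques pour les surfaces de type g\'en\'eral}, Bull. Soc. Math. France 110 (1982), 319--346.

\bibitem{Bi} R. Bieri, {\it Homological dimension of discrete groups}, second edition, Queen Mary College Mathematical Notes, London, 1981.

\bibitem{BR} L. Borisov, C. Rito, {\it A fake quadric with finite fundamental group}, arXiv:2612.40986.

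\bibitem{CP} G. Carnovale, F. Polizzi, {\it The classification of surfaces with $p_g=q=1$ isogenous to a product of curves}, Adv. Geom. 9 (2009), 233--256.

\bibitem{Ca00} F. Catanese, {\it Fibred surfaces, varieties isogenous to a product and related moduli spaces}, Amer. J. Math. 122 (2000), 1--44.

\bibitem{Ca03} F. Catanese, {\it Fibred K\"ahler and quasi-projective groups}, Adv. Geom. (2003), suppl., S13--S27.

\bibitem{DPS} A. Dimca, \c{S}. Papadima, A. I. Suciu, {\it Non-finiteness properties of fundamental groups of smooth projective varieties}, J. Reine Angew. Math. 629 (2009), 89--105; arXiv:math/0609456.

\bibitem{HP} C. D. Hacon, R. Pardini, {\it Surfaces with $p_g=q=3$}, Trans. Amer. Math. Soc. 354 (2002), 2631--2638.

\bibitem{In} M. Inoue, {\it Some new surfaces of general type}, Tokyo J. Math. 17 (1994), 295--319.

\bibitem{Ko} J. Koll\'ar, {\it Shafarevich maps and automorphic forms}, Princeton University Press, 1995.

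\bibitem{LI} C. Llosa Isenrich, {\it Branched covers of elliptic curves and K\"ahler groups with exotic finiteness properties}, Ann. Inst. Fourier 69 (2019), 335--363.

\bibitem{Mi} Y. Miyaoka, {\it The maximal number of quotient singularities on surfaces with given numerical invariants}, Math. Ann. 268 (1984), 159--171.

\bibitem{Pe} M. Penegini, {\it The classification of isotrivially fibred surfaces with $p_g=q=2$}, Collect. Math. 62 (2011), 239--274.

\bibitem{Pi} G. P. Pirola, {\it Surfaces with $p_g=q=3$}, Manuscripta Math. 108 (2002), 163--170.

\bibitem{PRR} F. Polizzi, C. Rito, X. Roulleau, {\it A pair of rigid surfaces with $p_g=q=2$ and $K^2=8$ whose universal cover is not the bidisk}, Int. Math. Res. Not. (2020), 3453--3493; arXiv:1703.10646.

\bibitem{Sz} Z. Szab\'o, {\it A fake quadric that is not a bidisk quotient}, arXiv:2611.33669.

\bibitem{three} {\it Three minimal surfaces with $p_g=0$ and $(K^2,|\pi_1|)=(8,875),(6,1),(5,1)$}, preprint, arXiv:2612.39521.

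\bibitem{Yau} S.-T. Yau, {\it Calabi's conjecture and some new results in algebraic geometry}, Proc. Nat. Acad. Sci. U.S.A. 74 (1977), 1798--1799.

\end{thebibliography}

\end{document}
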